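\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Problem}
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\newtheorem{lem}{Lemma}
\newtheorem{claim}{Claim}[section]
\numberwithin{equation}{section}

\title{A sharp degree sum condition for directed $2$-factors\\ with a prescribed number of cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D$ be a digraph of order $n\ge 3k+20000$ in which $d^+(u)+d^-(v)\ge\max\{n,4k-1\}$ whenever $u\ne v$ and $(u,v)$ is not an arc. We prove that $D$ has a directed $2$-factor with exactly $k$ cycles, each of length at least $3$. The degree bound is sharp for all such $n$ and $k$. With $4k+11$ in place of $4k-1$, the order $n\ge 3k+12$ suffices. In particular, the bound $n\ge 12k+3$ obtained by Chiba and Yamashita under Woodall's condition can be replaced by $n\ge 4k+11$ for every $k$.
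\end{abstract}

\section{Introduction}

Our digraphs are finite and have no loops or parallel arcs; opposite arcs are allowed. A \emph{cycle} of a digraph always means a directed cycle of length at least $3$, and a \emph{$2$-factor} is a family of disjoint cycles covering all vertices. For a digraph $D$ with arc set $A(D)$, let
\[
\sigma(D)=\min\{d^+(u)+d^-(v): u\ne v,\ (u,v)\notin A(D)\},
\]
with $\sigma(D)=+\infty$ if $D$ is complete. We regard a graph as a digraph by replacing each edge with two opposite arcs. Then $\sigma$ is the usual minimum degree sum of two non-adjacent vertices.

For graphs, degree sums control both the number of cycles in a $2$-factor and the number of disjoint cycles.

\begin{Thm}[Brandt et al.\ \cite{BCFGL}]
A graph $G$ of order $n\ge 4k$ with $\sigma(G)\ge n$ has a $2$-factor with exactly $k$ cycles.
\end{Thm}

\begin{Thm}[Enomoto \cite{E}, Wang \cite{Wa}]\label{EW}
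A graph $G$ of order at least $3k$ with $\sigma(G)\ge 4k-1$ has $k$ disjoint cycles.
\end{Thm}

Woodall \cite{Wo} proved that a digraph of order $n\ge3$ with $\sigma(D)\ge n$ is hamiltonian. Chiba and Yamashita extended this as follows.

\begin{Thm}[Chiba and Yamashita \cite{CY}]\label{CYmain}
A digraph $D$ of order $n\ge 12k+3$ with $\sigma(D)\ge n$ has a $2$-factor with exactly $k$ cycles.
\end{Thm}

They observed that $n\ge 4k-1$ is necessary under this degree condition. A $2$-factor can, however, have as many as $n/3$ cycles. Our first result determines the exact degree sum threshold for all $k$ up to $n/3-O(1)$.

\begin{thm}\label{main1}
Let $k$ be a positive integer and $D$ a digraph of order $n\ge 3k+20000$. If $\sigma(D)\ge\max\{n,4k-1\}$, then $D$ has a $2$-factor with exactly $k$ cycles.
\end{thm}

In our second result, both the order bound and the degree bound are within $12$ of what is necessary.

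\begin{thm}\label{main2}
Let $k$ be a positive integer and $D$ a digraph of order $n\ge 3k+12$. If $\sigma(D)\ge\max\{n,4k+11\}$, then $D$ has a $2$-factor with exactly $k$ cycles.
\end{thm}

Since $4k+11\le 12k+3$, the following consequence contains Theorem~\ref{CYmain} for every $k$.

\begin{cor}\label{cor}
Let $D$ be a digraph of order $n$ with $\sigma(D)\ge n$. If $n\ge 4k+11$, or if $n\ge 4k-1$ and $k>20000$, then $D$ has a $2$-factor with exactly $k$ cycles.
\end{cor}

The bound $\max\{n,4k-1\}$ cannot be lowered for any $n\ge 3k$. The graph obtained from $K_{n-1}$ by adding a pendant vertex has $\sigma=n-1$ and no $2$-factor. The join of $K_{2k-1}$ with $n-2k+1$ independent vertices has $\sigma=4k-2$. It does not have $k$ disjoint cycles, because every cycle uses at least two vertices of $K_{2k-1}$.

Related results for large digraphs assume a bound on the minimum semidegree $\delta^0$. Treglown \cite{T} obtained a factor of directed triangles when $3\mid n$ and $\delta^0\ge 2n/3$. Molla and Treglown \cite{MT} obtained $2$-factors with $k$ cycles of prescribed lengths when $\delta^0\ge (n+k)/2+o(n)$.

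Section~\ref{bip} restates our results for bipartite graphs. The proofs occupy Sections~\ref{steps}--\ref{partition}, and Section~\ref{problems} describes the cases that remain open.

\section{Alternating $2$-factors in bipartite graphs}\label{bip}

Let $G$ be a bipartite graph with parts $\{x_1,\dots,x_n\}$ and $\{y_1,\dots,y_n\}$ and perfect matching $M=\{x_iy_i:1\le i\le n\}$. Let $\sigma_{1,1}(G)$ be the minimum of $d_G(x_i)+d_G(y_j)$ over all non-edges $x_iy_j$. As in \cite{CY}, form a digraph $D$ on $\{1,\dots,n\}$ whose arcs are the pairs $(i,j)$ with $x_iy_j\in E(G)\setminus M$. Then $\sigma_{1,1}(G)=\sigma(D)+2$, and cycles of length $l$ in $D$ correspond to $M$-alternating cycles of length $2l$ in $G$. Theorems~\ref{main1} and~\ref{main2} therefore take the following form.

\begin{thm}
Let $G$ be a balanced bipartite graph of order $2n$. Suppose that $n\ge 3k+20000$ and $\sigma_{1,1}(G)\ge\max\{n+2,4k+1\}$, or that $n\ge 3k+12$ and $\sigma_{1,1}(G)\ge\max\{n+2,4k+13\}$. Then every perfect matching of $G$ extends to a $2$-factor with exactly $k$ cycles, each of length at least $6$.
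\end{thm}

\section{Proof of Theorems~\ref{main1} and~\ref{main2}}\label{steps}

Cycles of length $3$ and $4$ are called \emph{triangles} and \emph{quadrilaterals}, and both are \emph{short}. A \emph{packing} is a family of disjoint short cycles. It is \emph{optimal} if it has the maximum number of triangles and, subject to this, the maximum number of quadrilaterals. We divide the proof into a packing step and a covering step.

\begin{thm}\label{pack}
Under the hypotheses of Theorem~\ref{main1} or~\ref{main2}, an optimal packing of $D$ has at least $k$ cycles.
\end{thm}

\begin{thm}\label{cover}
Under the hypotheses of Theorem~\ref{main1} or~\ref{main2}, if $D$ does not have $k+1$ disjoint cycles, then it has a $2$-factor with exactly $k$ cycles.
\end{thm}

We also use the digraph form of \cite[Theorem~5]{CY}.

\begin{Thm}[Chiba and Yamashita \cite{CY}]\label{CYpart}
Let $D$ be a digraph of order $n>3(k+1)$ with $\sigma(D)\ge n$. If $D$ has $k+1$ disjoint cycles, then it has a $2$-factor with exactly $k$ cycles.
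\end{Thm}

\begin{proof}[Proof of Theorems~\ref{main1} and~\ref{main2}]
Apply Theorem~\ref{CYpart} if $D$ has $k+1$ disjoint cycles, and Theorem~\ref{cover} otherwise.
\end{proof}

Theorem~\ref{cover} relies on Theorem~\ref{pack}, whose proof rests on the following idea. If a vertex of a packed triangle forms triangles with four disjoint uncovered arcs, then the other two vertices can be treated as uncovered. In this enlarged set we find an arc lying in still more triangles.

We now fix notation. We write $u\to v$ if $uv$ is an arc. Two opposite arcs form a \emph{digon}, written $u\leftrightarrow v$, and an arc in no digon is \emph{single}. Adjacency, neighbors and components refer to the underlying graph. Put $d(v)=d^+(v)+d^-(v)$, and let $d(v,X)$ be the number of arcs between $v$ and $X$ in either direction. Degrees are taken in $D$ unless stated otherwise.

Let $e=xy$ be an arc. A vertex $z$ \emph{closes} $e$ if $y\to z\to x$, and a triangle closes $e$ if one of its vertices does. The arc $e$ \emph{misses} every vertex outside $N^-(x)\cup N^+(y)$. Let $c(e)$ and $\mu(e)$ be the numbers of vertices closing $e$ and missed by $e$. Then
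\begin{equation}\label{id}
c(e)=d^-(x)+d^+(y)-n+\mu(e).
\end{equation}
For an integer $s\ge0$, a set $W\subseteq V(D)$ is \emph{$s$-heavy} if $d^+(u)+d^-(v)\ge n+s$ for all distinct $u,v\in W$ with $u\not\to v$. Within such a set:
\begin{itemize}
\item[(H1)] non-adjacent vertices $u,v$ satisfy $d(u)+d(v)\ge 2(n+s)$;
\item[(H2)] a single arc $e$ satisfies $c(e)\ge s+\mu(e)$;
\item[(H3)] disjoint arcs $e=xy$ and $e'=x'y'$ with $y\not\to x'$ and $y'\not\to x$ satisfy $c(e)+c(e')\ge 2s+\mu(e)+\mu(e')$.
\end{itemize}

For an optimal packing, $a$ and $b$ denote its numbers of triangles and quadrilaterals. Its \emph{free set} $H$ consists of the $h=n-3a-4b$ uncovered vertices, and $R$ is the set of vertices outside its triangles. The numbers $a,b,h$ depend only on $D$. Optimality gives:
\begin{itemize}
\item[(P1)] $D[R]$ has no triangle, and $D[H]$ has no short cycle;
\item[(P2)] two disjoint arcs of $D[R]$ are never closed by distinct vertices of one triangle of the packing.
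\end{itemize}
Thus, in a sum $\sum c(e)$ over disjoint arcs of $D[R]$, only triangles of the packing contribute. Such a triangle contributes at most $3$ unless it closes at least four of the arcs, and in that case only one of its vertices closes any of them.

\section{Proof of Theorem~\ref{pack}}

We need five lemmas. The first adapts the inductive argument of Caccetta and H\"aggkvist \cite{CH} to digraphs with digons. Without digons, a better constant is due to Liang and Xu \cite{LX}.

\begin{lem}\label{ch}
A digraph of order $p\ge1$ with no short cycle has a vertex of out-degree at most $0.3p+0.5$. The same holds for in-degrees.
\end{lem}

\begin{proof}
We use induction on $p$. Let $d$ be the minimum out-degree. The case $d\le1$ is trivial, so let $d\ge2$, and delete arcs so that all out-degrees equal $d$. Let $g_v$ be the number of digons at $v$.

We count three disjoint kinds of unordered pairs of vertices. There are $\sum_v g_v/2$ digons. There are $\sum_v\binom{g_v}{2}$ pairs joined by digons to a common vertex; such a pair is non-adjacent and determines that vertex. The third kind consists of the pairs $\{v,u\}$ with a path of length at most $2$ from $v$ to $u$ but none from $u$ to $v$. We assign such a pair to $v$.

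Suppose that $g_v<d$, and let $B$ be the set of heads of the single arcs leaving $v$. By induction, some $y\in B$ has at most $0.3(d-g_v)+0.5$ out-neighbors in $B$. As there is no short cycle, each $u\in B\cup N^+(y)$ gives a pair assigned to $v$. There are at least $1.7d-0.7g_v-0.5$ such vertices.

So $v$ contributes at least $g_v^2/2+1.7d-0.7g_v-0.5$ to the total if $g_v<d$, and at least $d^2/2$ if $g_v=d$. Both quantities are at least $1.7d-1.4$. Hence $(p-1)/2\ge1.7d-1.4$, and $0.3p+0.5\ge1.02d-0.04\ge d$. Reversing all arcs gives the second assertion.
\end{proof}

\begin{lem}\label{two}
Let $I$ be an independent set, and let $u,v\notin I$ be distinct vertices joined to $I$ by two disjoint arcs. Suppose that $I\cup\{u,v\}$ is $s$-heavy and contains no short cycle. Then some arc $e$ between $I$ and $\{u,v\}$ has $c(e)\ge s+(|I|-1)/2$.
\end{lem}

\begin{proof}
Put $U^\pm=N^\pm(u)\cap I$ and $V^\pm=N^\pm(v)\cap I$. An arc from $u$ to $I$ misses $I\setminus U^-$, and an arc from $I$ to $u$ misses $I\setminus U^+$; similarly for $v$. If $|U^+|\le1$ and $U^-\not\subseteq U^+$, then (H2) gives the result. By symmetry we may assume that either $|U^+|,|U^-|\ge2$ or $U^+=U^-$ is a singleton, and likewise for $v$. Then either of $U^\pm$ and either of $V^\pm$ have distinct representatives $w,w'$.

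Suppose that $u,v$ do not form a digon. Since there is no short cycle, we may name them so that $v\not\to u$ and $|V^+\cap U^-|\le1$. Then (H3) applies to disjoint arcs $uw$ and $w'v$, and $\mu(uw)+\mu(w'v)\ge|I|-1$.

If $u\leftrightarrow v$, then $U^+\cap V^-=V^+\cap U^-=\emptyset$. Now (H3) applies both to a pair of the form $uw,vw'$ and to a pair of the form $wu,w'v$. The four values of $\mu$ sum to at least $2|I|$, and the result follows.
\end{proof}

In the next proof we choose vertices of small degree inside two neighborhoods, an idea used in \cite[Section~4]{CY}.

\begin{lem}\label{key}
Let $W$ be an $s$-heavy set containing two disjoint arcs and no short cycle. Then some arc $e$ of $D[W]$ has $c(e)\ge s+0.35|W|-1$.
\end{lem}

\begin{proof}
We use induction on $|W|$, for all $D$ and $s$. Arcs and neighbors in this proof are taken in $D[W]$.

\smallskip\noindent\emph{Case 1: some vertex $\ell$ has exactly one neighbor $u$, and $\ell\leftrightarrow u$.}
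The set $W'=W\setminus\{\ell,u\}$ contains an arc and is $(s+1)$-heavy in $D-\ell$. If it contains two disjoint arcs, induction gives an arc with $c(e)\ge s+0.35(|W|-2)$, which suffices. Otherwise the edges of the underlying graph on $W'$ form a star or a $K_3$.

For a star with center $v$, Lemma~\ref{two} with $I=W\setminus\{u,v\}$ gives $c(e)\ge s+(|W|-3)/2$. A $K_3$ contains a single arc $e$. It misses all but at most two vertices of $W$, so $c(e)\ge s+|W|-2$. Both bounds suffice, since $|W|\ge4$.

\smallskip\noindent\emph{Case 2: there is no such vertex.}
Call $v\in W$ \emph{suitable} if it is both the head of a single arc and the tail of a single arc, or if it lies in a digon and $d(v)\ge n+s$.

Suppose that no vertex is suitable. By (H1), the vertices lying in digons are pairwise adjacent. As there is no triangle, the digons are disjoint. Since there are two disjoint arcs, there must be a single arc $xy$. Neither end is suitable, so $x$ has at most one in-neighbor and $y$ has at most one out-neighbor. Hence $c(xy)\ge s+|W|-2$.

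Otherwise choose a suitable vertex $v$ lying in the least number $g$ of digons. Partition $W\setminus\{v\}$ into four sets: $A$ consists of the tails of single arcs entering $v$, $B$ of the heads of single arcs leaving $v$, $G$ of the vertices forming digons with $v$, and $N$ of the non-neighbors of $v$. The set $G$ is independent, so by (H1) all but at most one of its vertices are suitable. Each of these forms digons with at least $g-1$ vertices of $N$, and no vertex of $N$ forms digons with two vertices of $G$. Thus $|N|\ge(g-1)^2$ if $g\ge1$. In all cases $0.3|N|-0.7g\ge-1.1$.

If $A\ne\emptyset$, use Lemma~\ref{ch} to choose $x\in A$ with at most $0.3|A|+0.5$ in-neighbors in $A$; otherwise choose $x\in G$. Choose $y\in B$, or $y\in G$, in the same way using out-neighbors. Since Case~1 does not apply, we can take $x\ne y$. We have
\[
\bigl(d^-(x)+d^+(v)\bigr)+\bigl(d^-(v)+d^+(y)\bigr)\ge2(n+s).
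\]
Indeed, either $xv$ and $vy$ are both single, or $d(v)\ge n+s$ and we use $y\not\to x$.

The arc $xv$ misses at least $0.7|A|$ vertices of $A\cup\{v\}$, and $vy$ misses at least $0.7|B|$ vertices of $B\cup\{v\}$. Every $w\in N$ is missed by one of these arcs, since otherwise $xvywx$ is a quadrilateral. By \eqref{id},
\[
c(xv)+c(vy)-2s\ge0.7(|W|-1)+0.3|N|-0.7g\ge0.7|W|-1.8,
\]
so one of the two arcs is as required.
\end{proof}

The next lemma is the main step.

\begin{lem}\label{free}
Suppose that the free set of every optimal packing of $D$ is $s$-heavy, and put $\theta=n+s-4(a+b)=h+s-a$.
\begin{enumerate}
\item[\rm(1)] If $h\ge4$ and $\theta\ge3$, then the free set of some optimal packing contains two disjoint arcs.
\item[\rm(2)] If $h\ge8$ and $\theta\ge10$, then $\theta\le h-2$.
\item[\rm(3)] If $h\ge13$, then $\theta\le14$.
\item[\rm(4)] If $h\ge506$, then $\theta\le2$.
\end{enumerate}
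\end{lem}

\begin{proof}
Choose an optimal packing and disjoint arcs $e_1,\dots,e_m$ in its free set so that $(c(e_1),\dots,c(e_m))$ is lexicographically largest. Here a proper extension of a sequence counts as larger. Let $S$ be the set of ends of these arcs. Then $J=H\setminus S$ is independent. Put
\[
L_i=s+0.35(h-2i+2)-1.
\]

\begin{claim}\label{ineq}
Let $\Gamma\subseteq\{1,\dots,m-1\}$ with $|\Gamma|\le7$, and let $a_\Gamma$ be the number of triangles of the packing closing some $e_i$ with $i\in\Gamma$. Then
\begin{equation}\label{seven}
\sum_{i\in\Gamma}L_i\le3a_\Gamma.
\end{equation}
Moreover, if $m\ge11$, then $62\theta+h\le691$.
\end{claim}

\begin{proof}
Call a triangle of the packing \emph{popular} if it closes at least four of $e_1,\dots,e_m$. It does so through one vertex, its \emph{center}; the other two vertices form its \emph{base}. For $i<m$, let $W_i$ consist of the vertices of $H$ outside $e_1,\dots,e_{i-1}$, together with the bases of the popular triangles closing at least two of $e_i,\dots,e_m$. Let $p_i$ be the number of these bases.

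Let $Y\subseteq W_i$ with $|Y|\le4$. It meets at most $|Y\cap H|$ of the arcs $e_j$ and at most $4-|Y\cap H|$ bases. So we can greedily replace these bases by distinct arcs $e_j$ avoiding $Y$, each closed by the corresponding center. This gives an optimal packing in which $Y$ is free. Hence $W_i$ is $s$-heavy and contains no short cycle.

If $|Y|\le2$, the same argument works using only $e_i,\dots,e_m$, so that $e_1,\dots,e_{i-1}$ remain free. By the lexicographic choice, every arc $e$ of $D[W_i]$ has $c(e)\le c(e_i)$. Since $W_i$ contains $e_i$ and $e_{i+1}$, Lemma~\ref{key} gives
\[
L_i\le c(e_i)-0.7p_i.
\]

Sum these inequalities with weights $\lambda_i\ge0$, where $\lambda_m=0$. A non-popular triangle contributes at most $3\max_i\lambda_i$ to the right-hand side. For a popular triangle, let $e_j$ be the last arc it closes. If it also closes $e_i$ with $i<j$, then its base is counted in $p_i$. So it contributes at most $\lambda_j+0.3\sum_{i<j}\lambda_i$. A triangle closing no arc of positive weight contributes at most $0$.

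Take weight $1$ on $\Gamma$ and $0$ elsewhere. Since $1+0.3\cdot6<3$, we obtain \eqref{seven}. If $m\ge11$, take $\lambda_1=\dots=\lambda_8=2$, $\lambda_9=\lambda_{10}=1$, and all other weights $0$. Each triangle contributes at most $6.2$, so
\[
18s+6.3h-69.1\le6.2a=6.2(h+s-\theta).
\]
As $s\ge0$, the second assertion follows.
\end{proof}

For distinct $u,u'\in J$, call a triangle of the packing \emph{full} if two of its vertices form digons with both $u$ and $u'$.

\begin{claim}\label{full}
Let $u,u'\in J$ be distinct.
\begin{enumerate}
\item[\rm(i)] The number of non-full triangles is at most $d(u,S)+d(u',S)-2\theta$. In particular, $d(u,S)+d(u',S)\ge2\theta$.
\item[\rm(ii)] There are no disjoint arcs $e,e'$ in $H\setminus\{u,u'\}$ and distinct full triangles $T,T'$ such that $T$ closes $e$ and $T'$ closes $e'$.
\end{enumerate}
\end{claim}

\begin{proof}
If $u$ closes exactly $t$ arcs of a packed cycle $C$, then $d(u,C)\le|C|+t$. By (P1), $d(u,C)+d(u',C)\le8$ for each packed quadrilateral $C$.

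Suppose that a packed triangle $T$ has $d(u,T)+d(u',T)\ge8$, with $d(u,T)\ge4$. Then $u$ can replace $t\ge1$ vertices of $T$. None of these is adjacent to $u'$, since otherwise we could extend $e_1,\dots,e_m$. Thus the sum is at most $(3+t)+(6-2t)$. It follows that $t=1$, the sum is $8$, and $u'$ forms digons with the other two vertices. Then $u'$ can replace the same vertex as $u$, and by symmetry $T$ is full. If $a^*$ triangles are not full, (H1) now gives
\[
2(n+s)\le8(a+b)-a^*+d(u,S)+d(u',S),
\]
which proves (i).

For (ii), replace $T,T'$ by the triangles formed by $e,e'$ with their closing vertices. This frees vertices $z\in T$ and $z'\in T'$ forming digons with both $u$ and $u'$. Adding the quadrilateral $uzu'z'u$ contradicts optimality.
\end{proof}

We also need the following bound for distinct $u_1,\dots,u_r\in J$:
\begin{equation}\label{deg}
\sum_{i=1}^r d(u_i,S)\le2m(r+1)+\binom r2.
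\end{equation}
A vertex $v\in S$ forming digons with $g_v$ of the $u_i$ contributes at most $r+g_v\le r+1+\binom{g_v}2$. Since $H$ contains no quadrilateral, $\sum_v\binom{g_v}2\le\binom r2$, and \eqref{deg} follows.

\smallskip\noindent\emph{Proof of (1).}
If $m\le1$, take distinct $u,u'\in J$. By Claim~\ref{full}(i), at least six arcs join them to $S$. Hence $|S|=2$, and two of these arcs are disjoint.

\smallskip\noindent\emph{Proof of (2).}
If $m\le3$, then Claim~\ref{full}(i) and \eqref{deg} with $r=2$ give $2\theta\le19$. So $m\ge4$, and \eqref{seven} with $\Gamma=\{1,2,3\}$ gives $a\ge L_2>s+1$. Hence $\theta\le h-2$.

\smallskip\noindent\emph{Proof of (3).}
Suppose that $\theta\ge15$. Then $a\le h+s-15$, and $m\le10$ by Claim~\ref{ineq}. If $m\le5$, then \eqref{deg} with $r=3$ gives two vertices with $d(u,S)+d(u',S)\le28<2\theta$. Thus $m\ge6$. Now \eqref{seven} with $\Gamma=\{1,\dots,5\}$ gives $1.75h-12\le3h-45$, so $h\ge27$ and $|J|\ge7$.

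By \eqref{deg} with $r=6$, some $u,u'\in J$ have $d(u,S)+d(u',S)\le(14m+15)/3$. The number $a^*$ of non-full triangles for this pair is therefore at most $7$ if $m\le7$, and at most $21$ in any case. By Claim~\ref{full}(ii), the pairs $(e_i,T)$ in which a full triangle $T$ closes $e_i$ all share their arc or all share their triangle. So for $p\le\min\{m-1,7\}$ we can delete one index from $\{1,\dots,p\}$ to obtain a set $\Gamma$ with $a_\Gamma\le a^*+1$. As the $L_i$ decrease,
\[
L_2+\dots+L_p\le3(a^*+1).
\]
If $m\le7$, then $p=5$ and $h\ge27$ give $26.8\le24$. If $m\ge8$, then \eqref{seven} with $\Gamma=\{1,\dots,7\}$ gives $2.45h-21.7\le3h-45$, so $h\ge43$, and $p=7$ gives $69.6\le66$. Both are contradictions.

\smallskip\noindent\emph{Proof of (4).}
Suppose that $\theta\ge3$. Claim~\ref{ineq} gives $m\le10$, so $|J|\ge486$. By Claim~\ref{full}(i) and \eqref{deg}, each pair in $J$ has at most $55$ non-full triangles. Hence, for any such pair, an arc $e$ in $H$ with $c(e)\ge(|J|-1)/2$ is closed by at least two full triangles.

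By Claim~\ref{full}(i), all but at most one vertex of $J$ have at least two neighbors in $S$. Since $2(|J|-1)>|J|+2|S|$, two vertices $v,v'\in S$ each have at least three neighbors in $J$. Lemma~\ref{two} gives an arc $e$ with $c(e)\ge(|J|-1)/2$, say between $v$ and $w\in J$.

Suppose that $u\to v'\to u'$ for distinct $u,u'\in J\setminus\{w\}$. Take a triangle which is full for $u,u'$ and closes $e$, and replace it by a triangle through $e$. This frees a vertex $z$ forming digons with $u$ and $u'$. Adding $uv'u'zu$ contradicts optimality.

Therefore all arcs between $v'$ and $J\setminus\{w\}$ have the same direction. Any such arc $e'$ is single and misses $J\setminus\{w\}$, so $c(e')\ge|J|-1$. Now any two vertices of $J$ outside $e$ and $e'$ contradict Claim~\ref{full}(ii).
\end{proof}

When $h$ is small, we use the quadrilaterals instead. A quadrilateral disjoint from an arc $xy$ is \emph{attached} to $xy$ if it can be written as $q_1q_2q_3q_4q_1$ with $q_1,q_3\leftrightarrow x$ and $q_2,q_4\leftrightarrow y$.

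\begin{lem}\label{quad}
Suppose that $\sigma(D)\ge n+s$. Fix an optimal packing and put $\delta=a-s$.
\begin{enumerate}
\item[\rm(1)] Each quadrilateral of the packing has an arc $e$ with $c(e)\ge s$. If $b\ge3$, then $\delta\ge0$.
\item[\rm(2)] Let $b\ge5$, and let $e$ be an arc of $D[R]$. Then $c(e)\le s+3\delta$, and all but at most $18\delta$ of the packed quadrilaterals disjoint from $e$ are attached to $e$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By (P1), opposite vertices of a packed quadrilateral are non-adjacent. So its degrees sum to at least $4(n+s)$, and summing \eqref{id} over its arcs proves the first assertion. Three such arcs from distinct quadrilaterals give $3s\le3a$ by (P2).

(2) Let $p$ triangles of the packing contain at least two vertices closing $e$. Take three arcs as in (1), on distinct quadrilaterals disjoint from $e$. By (P2), the $p$ triangles close none of them, so $3s\le3(a-p)$. Hence $p\le\delta$ and $c(e)\le a+2p\le s+3\delta$. By (H2), every single arc of $D[R]$ therefore misses at most $3\delta$ vertices.

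Write $e=xy$, and let $Y$ be the set of heads of the single arcs of $D[R]$ leaving $y$. For $w\in Y$, the arc $yw$ misses $Y\setminus N^+(w)$. If $|Y|>6\delta$, then all out-degrees in $D[Y]$ exceed $|Y|/2$, and so does the in-degree of some vertex. Any arc of $D[Y]$ leaving that vertex lies in a triangle of $D[Y]$, contrary to (P1). So $|Y|\le6\delta$. Symmetrically, at most $6\delta$ single arcs of $D[R]$ enter $x$.

Consider the packed quadrilaterals disjoint from $e$. If one has an arc $x'y'$ with $y\not\to x'$ and $y'\not\to x$, then $\mu(e)\le6\delta$ by (H3). Otherwise each such quadrilateral $C$ has $|N^+(y)\cap C|+|N^-(x)\cap C|\ge4$, and by (P1) $e$ misses no vertex of $C$. In either case, in all but at most $18\delta$ of them, every vertex forms a digon with $x$ or $y$. By (P1), consecutive vertices cannot form digons with the same end of $e$. So these quadrilaterals are attached to $e$.
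\end{proof}

\begin{proof}[Proof of Theorem~\ref{pack}]
Define $s\ge0$ so that $n+s$ is the assumed lower bound on $\sigma(D)$. Let $\theta$ and $\delta=h-\theta$ be as in Lemmas~\ref{free} and~\ref{quad}. Note that
\begin{equation}\label{order}
n=3(a+b)+b+h.
\end{equation}
Suppose that $a+b\le k-1$.

Under the hypotheses of Theorem~\ref{main2}, we have $\theta\ge15$. Then $h\le12$ by Lemma~\ref{free}(3), so $\delta<0$, and $b\le2$ by Lemma~\ref{quad}(1). Now \eqref{order} gives $n\le3k+11$, a contradiction.

Under the hypotheses of Theorem~\ref{main1}, we have $\theta\ge3$. Then $h\le505$ by Lemma~\ref{free}(4), and $b>19000$ by \eqref{order}. Hence $0\le\delta\le502$, $b>36\delta$ and $h=\theta+\delta\ge3$.

If $h\ge4$, take an optimal packing with two disjoint free arcs, using Lemma~\ref{free}(1). By Lemma~\ref{quad}(2), some packed quadrilateral $q_1q_2q_3q_4q_1$ is attached to both. Then $q_1,q_3$ form a quadrilateral with one end of each arc, and $q_2,q_4$ form one with the other two ends. This contradicts optimality.

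Thus $h=3$ and $a=s$. Choose four arcs with $c(e)\ge a$ on distinct packed quadrilaterals. By (P2), each packed triangle has a vertex closing all four. Let $Z$ be the set of these $a$ vertices, and put $D'=D-Z$. If $D'$ had a triangle with $j$ vertices in $R$, it would meet at most $j$ of the four arcs and at most $3-j$ packed triangles. We could rebuild the latter using the remaining arcs and obtain $a+1$ disjoint triangles. So $D'$ has no triangle.

The order $n'=2a+4b+3$ of $D'$ is odd, and $\sigma(D')\ge n+s-2a=n'$. A single arc misses its own ends, so (H2) shows that $D'$ has no single arc. Thus $D'$ is a triangle-free graph with $\sigma(D')\ge n'$. As $n'$ is odd, some vertex has more than $n'/2$ neighbors. Two of these are non-adjacent and each has fewer than $n'/2$ neighbors, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{cover}}\label{partition}

We first examine when the standard insertion argument (cf.\ \cite[Lemma~3]{CY}) covers all vertices. Consider $k$ disjoint cycles, and let $H$ be the set of the $h$ uncovered vertices. A component $X$ of $D[H]$ is \emph{small} if it is a vertex or a digon. A vertex $x$ of a small component $X$ is \emph{deficient} if
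\[
d(x)\le n-h+2|X|-2.
\]
A deficient vertex has $d(x)\le n$, with strict inequality unless $D[H]$ is a digon.

\begin{lem}\label{insert}
Suppose that $\sigma(D)\ge n$, that $D[H]$ has no cycle, and that no vertex is deficient. Then $D$ has a $2$-factor with exactly $k$ cycles.
\end{lem}

\begin{proof}
We enlarge the cycles step by step, writing $H'$ for the set still uncovered. A path from $x$ to $y$ in $H'$ can be inserted between two consecutive vertices of a cycle whenever
\[
|N^-(x)\setminus H'|+|N^+(y)\setminus H'|>n-|H'|.
\]
In particular, a vertex $x$ can be inserted if $d(x)-d(x,H')>n-|H'|$.

Call a path in $H'$ \emph{open} if it is a single arc or has at least three vertices. If an open path runs from $x$ to $y$, then $y\not\to x$, so $d^-(x)+d^+(y)\ge n$. Since $D[H']$ has no cycle, only the second vertex of the path can lie in $N^-(x)\cap N^+(y)\cap H'$. Neither $x$ nor $y$ lies in $N^-(x)\cup N^+(y)$. Hence $|N^-(x)\cap H'|+|N^+(y)\cap H'|<|H'|$, and every open path can be inserted.

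If all vertices of $H'$ have degree greater than $n$, we can finish. Indeed, the digons in $H'$ form a forest, so some $x\in H'$ has $d(x,H')\le|H'|$. We insert $x$ and repeat.

Let $K$ be the set of vertices of $H$ with degree less than $n$. By (H1), they are pairwise adjacent.

\smallskip\noindent\emph{Case 1: $K$ is non-empty and lies in a small component $X$.}
The vertices of $X$ are not deficient, so they can be inserted one after the other. All remaining vertices are non-adjacent to $K$ and so have degree greater than $n$.

\smallskip\noindent\emph{Case 2: $K$ is empty and every component is small.}
Insert one vertex from each digon. The first can be inserted because it is not deficient, and the later ones because $|H'|\ge3$ at those steps. Then insert the remaining isolated vertices.

\smallskip\noindent\emph{Case 3: neither case applies.}
Some open path in $H$ contains $K$. This is clear if $K$ is empty. Otherwise $D[K]$ has a Hamilton path. If this path is not open, it spans a vertex or a digon, and it extends to an open path because its component is not small.

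Let $P$ be a longest open path containing $K$. Every $x\in H\setminus V(P)$ has $d(x)\ge n$. Also $d(x,P)\le|V(P)|-1$, since $x$ can be neither inserted into $P$ nor added at an end. As long as $H'\ne V(P)$, insert an open path of $H'\setminus V(P)$ if there is one. If there is none, all components on this set are small. Then any of its vertices $x$ has $d(x,H')<|H'|$ and can be inserted. Finally, insert $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cover}]
Keep $s,\theta,\delta$ from the proof of Theorem~\ref{pack}. That theorem gives $a+b=k$, so $\theta\ge-1$. Under the hypotheses of Theorem~\ref{main2} we have $\theta\ge11$. In that case also $h\ge10$, since otherwise $\delta<0$, $b\le2$, and \eqref{order} gives $n\le3k+11$.

Suppose that the required $2$-factor does not exist. No cycle is disjoint from $k$ other disjoint cycles. So by Lemma~\ref{insert}, every family of $k$ disjoint cycles leaves a deficient vertex. Choose an optimal packing and a deficient vertex $x$ whose small component $X$ is as large as possible.

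\smallskip\noindent\emph{Case 1: $h\ge13$, or the hypotheses of Theorem~\ref{main2} hold.}
Consider any optimal packing avoiding $X$, and a deficient vertex $x'$ for it. Both $x$ and $x'$ have degree less than $n$, so they are equal or adjacent. The small component of $x'$ therefore contains $X$, and by our choice it equals $X$.

These packings are exactly the optimal packings of $D'=D-X$. Hence their free vertices in $D'$ have no neighbor in $X$. Any two such vertices $u,v$ satisfy
\[
d^+_{D'}(u)+d^-_{D'}(v)\ge2(n+s)-d(x)\ge|V(D')|+s',
\]
where $s'=s+h-|X|+2$. So Lemma~\ref{free} applies to $D'$ and $s'$. Its parameters are $h'=h-|X|\ge8$ and
\[
\theta'=\theta+h-2|X|+2\ge\theta+h'\ge\max\{10,h'-1\}.
\]
This contradicts Lemma~\ref{free}(2).

\smallskip\noindent\emph{Case 2: $h\le12$ and the hypotheses of Theorem~\ref{main1} hold.}
Here $\delta\le13$ and $b>19000$. By Lemma~\ref{quad}(2), every arc of $D[R]$ has an attached quadrilateral in the packing.

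If $X=\{x,y\}$, insert $xy$ between $q_1$ and $q_2$ in a quadrilateral attached to $xy$.

If $X=\{x\}$ and $x$ has a neighbor in $R$, then $x\leftrightarrow q_1,q_3$ for some packed quadrilateral $q_1q_2q_3q_4q_1$. Replace $q_2$ by $x$. By (P1), $q_2$ is not adjacent to $x$.

If $X=\{x\}$ and $x$ has no neighbor in $R$, take an arc $uv$ of a packed quadrilateral. By \eqref{id} and Lemma~\ref{quad}(2),
\[
2(n+s)-d(x)\le d^-(u)+d^+(v)\le n+s+3\delta.
\]
So $d(x)\ge n-39>3a$. Some packed triangle $T$ then has $d(x,T)\ge4$, and we insert $x$ into $T$.

In each situation we obtain $k$ disjoint cycles covering $x$ and all its neighbors. If any vertex remains uncovered, then the original $D[H]$ was not a digon, so $d(x)<n$. By (H1), every uncovered vertex has degree greater than $n$. Thus no vertex is deficient, a contradiction.
\end{proof}

\section{Related problems}\label{problems}

We have not been able to remove the additive constant from the order bound in Theorem~\ref{main1}.

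\begin{pro}\label{open}
Does every digraph $D$ of order $n\ge3k$ with $\sigma(D)\ge\max\{n,4k-1\}$ have a $2$-factor with exactly $k$ cycles?
\end{pro}

A counterexample must have $n<3k+20000$, and also $n\le3k+11$ or $\sigma(D)\le4k+10$. For $n\ge4k-1$, Corollary~\ref{cor} leaves only the finitely many pairs with $k\le20000$ and $n\le4k+10$. For $n=3k$, a positive answer would imply the conjecture of Czygrinow, Kierstead and Molla \cite{CKM} that semidegree $2k$ forces a factor of directed triangles, which Treglown \cite{T} proved for large $k$.

Chiba and Yamashita \cite[Problem~6]{CY} asked whether Theorem~\ref{EW} holds for all digraphs. Theorem~\ref{pack} answers this positively when $3k+20000\le n\le4k-1$. For larger $n$, their question is close to the Bermond--Thomassen conjecture, proved for $k\ge10^{9000}$ by Ai and Yi \cite{AY}. That result counts digons as cycles, so it does not directly answer the question.

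\begin{thebibliography}{99}
\bibitem{AY} J. Ai and X. Yi, The Bermond--Thomassen conjecture for sufficiently large $k$, arXiv:2612.36586.
\bibitem{BCFGL} S. Brandt, G. Chen, R. Faudree, R. J. Gould and L. Lesniak, Degree conditions for 2-factors, \emph{J. Graph Theory} 24 (1997), 165--173.
\bibitem{CH} L. Caccetta and R. H\"aggkvist, On minimal digraphs with given girth, \emph{Congr. Numer.} 21 (1978), 181--187.
\bibitem{CY} S. Chiba and T. Yamashita, On directed 2-factors in digraphs and 2-factors containing perfect matchings in bipartite graphs, \emph{SIAM J. Discrete Math.} 32 (2018), 394--409. Numbering follows arXiv:1612.08904.
\bibitem{CKM} A. Czygrinow, H. A. Kierstead and T. Molla, On directed versions of the Corr\'adi--Hajnal corollary, \emph{European J. Combin.} 42 (2014), 1--14.
\bibitem{E} H. Enomoto, On the existence of disjoint cycles in a graph, \emph{Combinatorica} 18 (1998), 487--492.
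\bibitem{LX} H. Liang and J.-M. Xu, A note on directed 4-cycles in digraphs, arXiv:1204.4515.
\bibitem{MT} T. Molla and A. Treglown, Cycle tilings and $H$-factors in directed graphs, arXiv:2602.13737.
\bibitem{T} A. Treglown, On directed versions of the Hajnal--Szemer\'edi theorem, \emph{Combin. Probab. Comput.} 24 (2015), 873--928.
\bibitem{Wa} H. Wang, On the maximum number of independent cycles in a graph, \emph{Discrete Math.} 205 (1999), 183--190.
\bibitem{Wo} D. R. Woodall, Sufficient conditions for circuits in graphs, \emph{Proc. London Math. Soc.} 24 (1972), 739--755.
\end{thebibliography}

\end{document}
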